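# Forcing Normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A supercompactness measure is a fine ultrafilter on $P_\kappa\lambda$ that is both $\kappa$-complete and normal. I show that these two properties can be supplied separately, with normality present only generically, and then merged by forcing. If $\kappa$ is strongly compact and every $P_\kappa\lambda$ carries a normal fine ideal whose quotient algebra has size less than $\kappa$, then $\kappa$ is supercompact in a forcing extension. This hypothesis is therefore equiconsistent with a supercompact cardinal. The proof uses a version of Radin forcing whose points are generic filters. I also show that a strongly compact cardinal gives many presaturated stationary towers, even when there is no measurable cardinal below it.

The Levy–Solovay theorem [LevSol67] says that small forcing creates no measurable cardinals. Hamkins's Gap Forcing Theorem [Ham01], together with its extension [Ham03], says the same of a wide class of iterations and of most large cardinal notions. These theorems raise the opposite question of what forcing *can* create. Kunen [Kun78] showed that forcing can make a cardinal measurable that was not even weakly compact, but his forcing restores a property that an earlier forcing was designed to hide.

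The case that matters most is the passage from strong compactness to supercompactness. Solovay conjectured that the two notions coincide (see [Kan03, §22]). Menas [Men74] refuted this, and Magidor [Mag76] showed that the least measurable cardinal can be strongly compact. Whether the notions are equiconsistent is one of the oldest problems in the subject. Goldberg [Gol22] has shown that they nearly coincide under the Ultrapower Axiom, and You [You26] has shown that the GCH below a strongly compact cardinal implies the full GCH, as it does below a supercompact. But the lower bounds supplied by inner model theory [SarTra24] lie below a Woodin limit of Woodin cardinals.

Forcing offers another route, which is to make the given cardinal supercompact. By the Gap Forcing Theorem, the familiar iterations cannot do this. Here I construct a forcing that does, under an additional hypothesis on ideals.

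A proper ideal $I$ on $P_\kappa\lambda$ is *fine* if $\{x\mid\alpha\notin x\}\in I$ for all $\alpha<\lambda$. It is *normal* if every choice function on an $I$-positive set is constant on an $I$-positive set. I do not require that $I$ be $\kappa$-complete or maximal.

**Main Theorem.** *Suppose that $\kappa$ is strongly compact and that for every $\lambda\geq\kappa$ there is a normal fine ideal $I$ on $P_\kappa\lambda$ such that $P(P_\kappa\lambda)/I$ has size less than $\kappa$. Then $\kappa$ is supercompact in a forcing extension by a poset of size at most $2^\kappa$.*

The ideals need not be related to the strong compactness measures, and nothing is assumed about the cardinals below $\kappa$. The hypothesis holds whenever, for each $\lambda$, some forcing $\mathbb Q$ of size less than $\kappa$ adds a normal fine $V$-ultrafilter on $(P_\kappa\lambda)^V$. Indeed, the sets forced out of that ultrafilter form a normal fine ideal with a quotient of size at most $2^{|\mathbb Q|}$.

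This falls short of the full equiconsistency problem, because I have not been able to remove the ideals. They are used only once, in Lemma 2, and the rest of the argument reduces the problem to the property isolated there.

The proof has two parts. In the first, I find a small forcing in the target of a strong compactness embedding $j$ for which $j''\lambda$ behaves like a generic set. The idea is analogous to Woodin's genericity iterations. The tools are his stationary tower [Lar04], the antichain catching of [FMS88], and Shelah's argument for semistationary reflection from a strongly compact cardinal ([She98, XIII], [Sak08]). In the second part, I add generics for such forcings at many points below $\kappa$. That construction adapts Radin forcing [Rad82] with a repeat point [Mit82], and its Prikry lemma follows the pattern in [Git10].

Let me begin with a stationary tower whose points carry labels. Fix $\mu<\kappa$. A *labelled subset* of $Z$ is a pair $(X,b)$ with $X\subseteq Z$ and $b\subseteq X\cap\mu$. A set $a$ of such pairs is *stationary over $Z$* if for every $F:Z^{<\omega}\to Z$ there is $(X,b)\in a$ with $X$ closed under $F$.

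I will use the usual lifting property, whose proof is unaffected by labels. If $a$ is stationary over an infinite set $Z$, and $\mathfrak A$ is a structure in a countable language whose domain includes $Z$, then there are $(X,b)\in a$ and $Y\prec\mathfrak A$ with $Y\cap Z=X$ and $|Y|\leq|Z|$.

The conditions of $\mathbb T(\kappa,\mu)$ are the pairs $p=(\gamma,a)$ with $\max(\mu,\omega)\leq\gamma<\kappa$ and $a$ stationary over $V_\gamma$. A pair $(Y,b)$ *meets* $p$ if $(Y\cap V_\gamma,b)\in a$. Put $(\gamma',a')\leq p$ if $\gamma'\geq\gamma$ and every member of $a'$ meets $p$. Finally, $Y$ *end-extends* $X$ if $X\subseteq Y$ and $Y\cap V_\gamma=X\cap V_\gamma$ for every $\gamma\in X\cap\kappa$.

**Key Lemma 1.** *Suppose that $\kappa$ is strongly compact, $\mu,\eta<\kappa$, and $\langle D_\alpha\mid\alpha<\eta\rangle$ is a sequence of dense subsets of $\mathbb T(\kappa,\mu)$. Let $\lambda$ be a sufficiently large regular cardinal, let $X\prec H_\lambda$ have size less than $\kappa$ and contain these objects, and let $b\subseteq X\cap\mu$. Then there is an end-extension $Y\prec H_\lambda$ of $X$, of size less than $\kappa$, such that for every $\alpha\in Y\cap\eta$ the pair $(Y,b)$ meets a condition in $D_\alpha\cap Y$.*

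**Proof:** It suffices to treat one dense set $D\in X$. We can then run through $X\cap\eta$, taking unions at limits, since end-extension adds no ordinals below $\eta$ and preserves the meeting of conditions already in the model.

Let $S$ consist of the labelled sets $(X,b)$, with $X\prec V_{\kappa+1}$ of size less than $\kappa$, for which there is no end-extension $Y\prec V_{\kappa+1}$ of size less than $\kappa$ such that $(Y,b)$ meets a condition in $D\cap Y$. I claim that $S$ is not stationary over $V_{\kappa+1}$. Suppose that it is. Take $j:V\to M$ with critical point $\kappa$ and a set $A\in M$ such that $j''V_{\kappa+1}\subseteq A\subseteq j(V_{\kappa+1})$ and $|A|^M<j(\kappa)$. In $M$, define
$$T=\{(W,b)\mid W\subseteq A\text{ and }\exists X\subseteq W\ [(X,b)\in j(S)\text{ and }X\cap j(V_\kappa)=W\cap V_\kappa]\}.$$

The set $T$ is stationary over $A$ in $M$. To see this, let $F:A^{<\omega}\to A$ be in $M$. For each term $t$ built from $F$, define in $V$ a function $t'$ on tuples from $V_{\kappa+1}$. Its value $t'(\vec x)$ is $t(j(\vec x))$ if this lies in $V_\kappa$, and is $\emptyset$ otherwise. Choose $(X,b)\in S$ with $X$ closed under these countably many functions, and let $W$ be the closure of $j(X)=j''X$ under $F$. Then $W\in M$ and
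$$W\cap V_\kappa=X\cap V_\kappa=j(X)\cap j(V_\kappa).$$
So $j(X)$ witnesses that $(W,b)\in T$.

Work in $M$. Choose $\gamma<j(\kappa)$ and an injection $\pi:A\to M_\gamma$ that is the identity on $V_\kappa$. By lifting, the labelled subsets $(Z,b)$ of $M_\gamma$ with $(\pi^{-1}[Z],b)\in T$ form a condition $q$ in $j(\mathbb T(\kappa,\mu))$. Take $p\leq q$ in $j(D)$. Lifting again gives a pair $(Y^*,b)$ meeting $p$, where $Y^*$ is a sufficiently elementary substructure of size less than $j(\kappa)$ that contains $p$, $\pi$ and $j(\kappa)$.

This pair meets $q$, so $(Y^*\cap A,b)\in T$. Hence there is $X\subseteq Y^*$ with $(X,b)\in j(S)$ and $X\cap j(V_\kappa)=Y^*\cap V_\kappa$. But then $Y=Y^*\cap j(V_{\kappa+1})$ end-extends $X$ below $j(\kappa)$, and $(Y,b)$ meets $p\in j(D)\cap Y$. This contradicts $(X,b)\in j(S)$ and proves the claim.

Now let $X\prec H_\lambda$ and $b$ be as in the lemma. Since $X$ contains a function witnessing that $S$ is nonstationary, $(X\cap V_{\kappa+1},b)\notin S$. Let $Y_0\prec V_{\kappa+1}$ be the resulting end-extension, and put
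$$Y=\{h(s)\mid h\in X,\ h:V_\kappa\to H_\lambda,\ s\in Y_0\cap V_\kappa\}.$$
Then $X\subseteq Y\prec H_\lambda$ by the Tarski–Vaught criterion. Every function from $V_\kappa$ to $V_\kappa$ that lies in $X$ also lies in $Y_0$, so $Y\cap V_\kappa=Y_0\cap V_\kappa$. Thus $Y$ is as required. ∎

An ultrafilter $H$ on a Boolean algebra *respects* a family $U$ if $\bigvee U\in H$ implies $U\cap H\neq\emptyset$. Let me say that $\kappa$ *absorbs* a cardinal $\Lambda\geq2^\kappa$ if the following objects exist:

1. an elementary embedding $j:V\to M$ with critical point $\kappa$, and a cardinal $\mu$ of $M$ with $|V_{\kappa+1}|^M\leq\mu<j(\kappa)$;
2. a set $J\in M$ with $j''\Lambda\subseteq J$ and $|J|^M\leq\mu$;
3. a Boolean algebra $\mathbb B\in M_{j(\kappa)}$, complete in $M$, and a sequence $\langle e_\xi\mid\xi<\mu\rangle\in M$ of its elements.

These must have the following property:

> For every $b\subseteq\mu$ in $V$ and any $\Lambda$ many subsets of $\mathbb B$, each lying in $M$ and having size at most $\mu$ there, some ultrafilter $H\in V$ on $\mathbb B$ respects all of them and satisfies $b=\{\xi\mid e_\xi\in H\}$.

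The set $b$ need not be in $M$, and $H$ need not be fully generic over $M$. What matters is that $H$ lies in $V$.

**Lemma 2.** *Under the hypothesis of the theorem, there is an extension $V[g]$ by forcing of size less than $\kappa$ in which $\kappa$ absorbs every $\Lambda\geq 2^\kappa$.*

**Proof:** A normal fine $\Theta^+$-saturated ideal on $P_\kappa\Theta$ has a complete quotient algebra. Its generic ultrapower is well-founded and closed under $\Theta$-sequences in the extension, and the identity function represents the pointwise image of $\Theta$ [For10, §2]. Our ideals have this saturation.

Up to isomorphism, one quotient $\mathbb Q$ occurs for unboundedly many $\Theta$. Take its underlying set to be an ordinal $\zeta<\kappa$, and let $g\subseteq\mathbb Q$ be $V$-generic. In $V[g]$ there are then, for arbitrarily large $\Theta$, elementary embeddings
$$k:V\to N\quad\text{with}\quad N^\Theta\subseteq N\quad\text{and}\quad k(\kappa)>\Theta.$$

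Fix $\Lambda$. In $V$, let $j_0:V\to M_0$ be the ultrapower by a fine $\kappa$-complete measure on $P_\kappa\Lambda$, and write $\kappa'=j_0(\kappa)$. Choose an $M_0$-cardinal $\mu<\kappa'$ that is at least the $M_0$-size of both $[\mathrm{id}]$ and $V_{\kappa+1}$. Every subset of $M_0$ of size $\Lambda$ in $V$ is covered by a set of size $\mu$ in $M_0$. The same holds for such subsets in $V[g]$, because $\mathbb Q$ is small.

Let $i:M_0\to M$ be the ultrapower by a normal measure on $\kappa'$ in $M_0$. Put $j=i\circ j_0$ and $J=i([\mathrm{id}])$. The models $M_0$ and $M$ have the same $V_{\kappa'+1}$. They therefore have the same tower $\mathbb T=\mathbb T(\kappa',\mu)$ and the same regular open algebra $\mathbb B$ for it. The purpose of $i$ is to put $\mathbb B$ below $j(\kappa)$, while the Key Lemma remains available in $M_0$. Let $e_\xi\in\mathbb B$ be given by the condition $(\mu,\{(X,c)\mid\xi\in c\})$. The condition $(\mu,\{(X,c)\mid\xi\notin c\})$ lies below $\neg e_\xi$.

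I first show that the required ultrafilters on $\mathbb B$ exist in $V[g]$. Suppose we are given, in $V[g]$, a set $b\subseteq\mu$ and $\Lambda$ many families from $M$, each of size at most $\mu$ there. By covering, we may assume that they appear on a list $\langle\vec u^{\,\alpha}\mid\alpha<\mu\rangle\in M_0$, where $\vec u^{\,\alpha}=\langle u^\alpha_\xi\mid\xi<\mu\rangle$. Let $D_\alpha$ be the dense set of conditions that lie below some $u^\alpha_\xi$ or below $\neg\bigvee_\xi u^\alpha_\xi$.

Take $\lambda$ large and regular, and take $k:V\to N$ as above with $\Theta\geq|H_\lambda^{M_0}|$. In $N$, the model $k(M_0)$ is closed under sequences of length less than $k(\kappa)$. It follows that
$$X=k''H_\lambda^{M_0}\qquad\text{and}\qquad k''b$$
belong to $k(M_0)$ and have size less than $k(\kappa')$ there. Apply the Key Lemma inside $k(M_0)$ to $X$, the label $k''b$ and the sequence $k(\langle D_\alpha\mid\alpha<\mu\rangle)$. We obtain an end-extension $Y$ of $X$, and in particular
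$$Y\cap k(\mu)=k''\mu.\tag{$*$}$$

Let $G_Y$ be the set of conditions in $Y\cap k(\mathbb T)$ that $(Y,k''b)$ meets. This set is directed. Given two members, consider the set of labelled sets, at the higher of their two levels, that meet both. It belongs to $Y$ and contains the trace of $(Y,k''b)$. It is stationary, since otherwise $Y$ would contain, and be closed under, a function witnessing its nonstationarity. So it is a common extension in $G_Y$.

Therefore $\{u\in\mathbb B\mid\exists p\in G_Y\ p\leq k(u)\}$ is a proper filter. Extend it in $V[g]$ to an ultrafilter $H$. By the choice of label, $e_\xi\in H$ exactly when $\xi\in b$. Suppose that $\bigvee_\xi u^\alpha_\xi\in H$, and take $p\in G_Y\cap k(D_\alpha)$. Then $p$ lies below some term of $k(\vec u^{\,\alpha})$. The least index of such a term belongs to $Y$, so by $(*)$ it is $k(\xi)$ for some $\xi<\mu$. Hence $u^\alpha_\xi\in H$. Thus $H$ respects all the given families.

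It remains to replace $M$ by $M[g]$. The embedding lifts to $j:V[g]\to M[g]$. Reserve the first $\zeta$ coordinates of the label for $g$, so that $b\cap\zeta=g$. Let $w\in\mathbb B$ be the Boolean value of the assertion that the set of $q<\zeta$ with $e_q$ in the generic filter is an $M$-generic ultrafilter on $\mathbb Q$. Then $\neg w$ is a join of fewer than $\kappa$ elements, each asserting one particular failure of this assertion. None of these elements can belong to $H$, since $g$ is generic. So by adding this family to our list we ensure that $w\in H$.

The map $h(q)=w\wedge e_q$ is a complete homomorphism from $\mathbb Q$ into $\mathbb B{\restriction}w$ in $M$. The set $h''g$ generates a filter contained in $H$. Let $\mathbb C\in M[g]$ be the quotient of $\mathbb B$ by this filter. I need two standard facts about it.

First, the quotient map preserves joins of families in $M$. For suppose that $v$ bounds each $u_\xi$ modulo the filter. The largest $q_\xi$ with $h(q_\xi)\wedge u_\xi\leq v$ is in $g$. By genericity $\bigwedge_\xi q_\xi\in g$, and so $v$ bounds $\bigvee_\xi u_\xi$ modulo the filter.

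Second, every ordinal-indexed family in $\mathbb C$ that lies in $M[g]$ is the image of an equally indexed family in $M$. Given names $\dot u_\xi$ for representatives, take $u_\xi=\bigvee\{h(q)\wedge u\mid q\Vdash\dot u_\xi=\check u\}$.

It follows that $\mathbb C$ is complete in $M[g]$. It also follows that $H$ induces an ultrafilter on $\mathbb C$, which respects any $\Lambda$ prescribed families of size $\mu$ once their preimages are put on our list. So $\mathbb C$ and the images of the elements $e_{\zeta+\xi}$, for $\xi<\mu$, witness that $\kappa$ absorbs $\Lambda$ in $V[g]$. ∎

I now rename $V[g]$ as $V$ and describe the main forcing. A point of Radin forcing is a cardinal together with measures on it. Here a point will be a cardinal together with a generic filter for a small forcing, and that generic filter will supply the measures. Sets of points are accordingly replaced by Boolean-valued sets.

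Define *sites* and *regions* by recursion on inaccessible $\alpha$. An *$\alpha$-region* is a function $A$ that assigns an element $A(x)\in\mathbb B_x$ to each site $x\in V_\alpha$. The $\alpha$-regions form a complete Boolean algebra $\mathcal R_\alpha\subseteq V_{\alpha+1}$ under the pointwise operations. For $\beta<\alpha$, the *tail* $T_\beta$ is the region with value $1$ at the sites $x$ with $\alpha_x>\beta$, and value $0$ elsewhere. A *site* is a triple $x=(\alpha_x,\mathbb B_x,f_x)$ such that

- $\alpha_x$ is inaccessible and $\mathbb B_x$ is a complete Boolean algebra;
- $f_x:\mathcal R_{\alpha_x}\to\mathbb B_x$ preserves finite and countable meets and sends every tail to $1$.

One should read $f_x(A)$ as the Boolean value of "$A$ is large at $x$".

Write $A{\restriction}x$ for the restriction of $A$ to the sites in $V_{\alpha_x}$. A region $A$ is *reflective* if $A(x)\leq f_x(A{\restriction}x)$ for all $x$. Tails are reflective, and so are finite meets and restrictions of reflective regions.

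Let $\mathcal G$ be a filter on $\mathcal R_\kappa$, possibly improper. A *measure over $\mathcal G$* is an ultrafilter $\nu$ on $\mathcal R_\kappa$ with three properties.

- **(M1)** It contains the tails. If $A_s\in\nu$ for each $s\in V_\kappa$, then $\nu$ contains the diagonal meet $x\mapsto\bigwedge_{s\in V_{\alpha_x}}A_s(x)$.
- **(M2)** The region $x\mapsto f_x(A{\restriction}x)$ is in $\nu$ if and only if $A\in\mathcal G$.
- **(M3)** Suppose that $\Gamma(x,C)\leq f_x(C)$ for all sites $x\in V_\kappa$ and all $C\in\mathcal R_{\alpha_x}$. If $x\mapsto\bigvee_C\Gamma(x,C)$ is in $\nu$, then $x\mapsto\Gamma(x,C{\restriction}x)$ is in $\nu$ for some $C\in\mathcal G$.

By (M1), measures are $\kappa$-complete. Build a sequence of them as follows. Given $\langle\nu_\gamma\mid\gamma<\beta\rangle$, put $\mathcal F_\beta=\bigcap_{\gamma<\beta}\nu_\gamma$, where $\mathcal F_0=\mathcal R_\kappa$. If some measure over $\mathcal F_\beta$ fails to include $\mathcal F_\beta$, let $\nu_\beta$ be one. The filters strictly decrease, so the construction stops at some $\rho$. Put $\mathcal F=\mathcal F_\rho$. This filter contains the tails, is $\kappa$-complete, and is closed under diagonal meets. Moreover,
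$$\text{every measure over }\mathcal F\text{ includes }\mathcal F.\tag{$**$}$$

**Lemma 3.** *Every $A\in\mathcal F$ lies above a reflective member of $\mathcal F$.*

**Proof:** Put $A_0=A$ and $A_{n+1}(x)=A_n(x)\wedge f_x(A_n{\restriction}x)$. If $A_n\in\mathcal F$, then $A_n\in\mathcal F_\beta$ for every $\beta<\rho$, so $A_{n+1}\in\nu_\beta$ by (M2). Hence $\bigwedge_nA_n\in\mathcal F$. This region is reflective because each $f_x$ preserves countable meets. ∎

An *entry* is a triple $(x,r,C)$, where $x\in V_\kappa$ is a site, $C$ is a reflective $\alpha_x$-region, and $0\neq r\leq f_x(C)$. A *stem* is a finite sequence of entries in which each entry is *above* the earlier ones, meaning that they belong to $V_{\alpha_x}$. The conditions of $\mathbb P$ are the pairs $(s,A)$, where $s$ is a stem and $A\in\mathcal F$ is reflective. Put $(s',A')\leq(s,A)$ if

1. $A'\leq A$;
2. for each entry $(x,r,C)$ of $s$, there is an entry $(x,r',C')$ of $s'$ with $r'\leq r$ and $C'\leq C$;
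3. each entry $(y,r,C)$ of $s'$ at a new site satisfies $r\leq A^*(y)$ and $C\leq A^*{\restriction}y$, where $A^*$ is the region in the first entry of $s$ above $y$, or is $A$ if there is no such entry.

The poset $\mathbb P$ has size at most $2^\kappa$.

Given a sentence $\varphi$ of the forcing language, call a stem $s$ *good* for $\varphi$ if $(s,A)\Vdash\varphi$ for some $A$. Define the region
$$E_{s,\varphi}(x)=\bigvee\{r\mid s^\frown(x,r,C)\text{ is a stem good for }\varphi,\text{ for some }C\}.$$

**Lemma 4.** *If $E_{s,\varphi}\in\nu_\beta$ for some $\beta<\rho$, then $s$ is good for $\varphi$.*

**Proof:** Let $\Gamma(x,C)$ be the join of all $r$ such that $s^\frown(x,r,C)$ is a good stem. By (M3), there is $C\in\mathcal F_\beta$ such that the region $E(x)=\Gamma(x,C{\restriction}x)$ is in $\nu_\beta$. Since $E$ is nonzero at sites with $\alpha_x$ arbitrarily large below $\kappa$, and $C{\restriction}x$ is reflective at such sites, $C$ is reflective. Define
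$$L(y)=\neg f_y\big((\neg E){\restriction}y\big).$$
If $\beta<\gamma<\rho$, then $\neg E\notin\mathcal F_\gamma$, so $L\in\nu_\gamma$ by (M2). Also $C\in\nu_\gamma$ for $\gamma<\beta$. Therefore $C\vee E\vee L\in\mathcal F$.

For each good stem $u$, choose $B_u$ with $(u,B_u)\Vdash\varphi$, and let $B$ be the diagonal meet of these regions. Take a reflective $A\in\mathcal F$ below $B\wedge(C\vee E\vee L)$. I will show that $(s,A)\Vdash\varphi$, by extending an arbitrary $(t,A')\leq(s,A)$ to a condition that forces $\varphi$.

Let $(y_i,r_i,C_i)$, for $i<n$, be the entries of $t$ above all those of $s$. By strengthening, assume that each $r_i$ lies below one of $C(y_i)$, $E(y_i)$ and $L(y_i)$. Let $m$ be least such that $r_m\not\leq C(y_m)$, with $m=n$ if there is no such index. For $i<m$, replace $C_i$ by $C_i\wedge(C{\restriction}y_i)$. This is allowed because $C$ is reflective.

We can arrange that there is an entry with index $m$ and that $r_m\leq E(y_m)$. Two cases need attention.

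If $m=n$, use the fact that $A'\wedge E\in\nu_\beta$. Choose a site $x$ above $t$ at which this region is nonzero, and append the entry $(x,A'(x)\wedge E(x),A'{\restriction}x)$.

If $r_m\leq L(y_m)$, let $T$ be a tail of $\mathcal R_{\alpha_{y_m}}$ beyond the earlier entries. Then $C_m\wedge T\wedge(E{\restriction}y_m)\neq0$, for otherwise
$$r_m\leq f_{y_m}(C_m\wedge T)\leq f_{y_m}\big((\neg E){\restriction}y_m\big)=\neg L(y_m).$$
Choose a site $x$ at which this meet is nonzero. Insert the entry $(x,C_m(x)\wedge E(x),C_m{\restriction}x)$ just before $y_m$, and reindex.

Now $r_m\leq\Gamma(y_m,C{\restriction}y_m)$. So there is a good stem $u=s^\frown(y_m,r,C{\restriction}y_m)$ with $r\wedge r_m\neq0$. Replace $r_m$ by $r\wedge r_m$ and $C_m$ by $C_m\wedge(C{\restriction}y_m)$. Meet $A'$, and each $C_i$ for $i>m$, with a tail beyond $u$.

The resulting condition extends $(u,B_u)$. The entries with $i<m$ are permitted by $C$. Everything above $y_m$ is permitted by $B$, and hence by $B_u$. So this condition forces $\varphi$. ∎

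**Lemma 5.** *Suppose that $\tau$ names an element of a ground-model set of size less than $\kappa$, and that $(s,A)\in\mathbb P$ has a nonempty stem. Then some extension of $(s,A)$ with the same last site decides $\tau$.*

**Proof:** Let $\varphi_\xi$ be the sentence $\tau=\check\xi$. If a stem $t$ is not good for $\varphi_\xi$, then $\neg E_{t,\varphi_\xi}\in\mathcal F$ by Lemma 4. Take the meet of these regions over $\xi$, and then the diagonal meet over $t$. Choose a reflective $A^*\in\mathcal F$ below both the result and $A$.

Some $(t,A')\leq(s,A^*)$ forces some $\varphi_\xi$, so $t$ is good for $\varphi_\xi$. Suppose that $t=t_0{}^\frown(y,r,C)$ with $y$ above $s$. Then $0\neq r\leq A^*(y)\wedge E_{t_0,\varphi_\xi}(y)$, so $t_0$ is also good for $\varphi_\xi$. In this way we may delete all the entries above $s$. The remaining stem, with a small enough region, is the desired extension. ∎

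**Lemma 6.** *If $\kappa$ absorbs every $\Lambda\geq2^\kappa$, then $\mathbb P$ forces that $\kappa$ is supercompact.*

**Proof:** Fix $\theta\geq\kappa$, and let $Z$ denote the set, in the extension, of subsets of $\theta$ of order type less than $\kappa$. Call a function $F:Z\to\theta$ *relevant* if there is $\eta<\kappa$ such that $F(x)\in x\cup\eta$ for all $x$. Fix a set of names $\dot F$, each forced to be relevant with a fixed $\eta$, that suffices to name every relevant function. Take $\Lambda\geq\theta+2^\kappa$ at least as large as this set.

Let $j:V\to M$, $\mu$, $J$ and $\mathbb B$ witness that $\kappa$ absorbs $\Lambda$. Replace $J$ by $J\cap j(\theta)$. The models $V$ and $M$ have the same $\mathcal R_\kappa$. Using an injection into $\mu$ in $M$, regard the elements $e_\xi$ as indexed by the disjoint union of $\mathcal R_\kappa$ and $J$. The label to be absorbed is the disjoint union
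$$b=\mathcal F\sqcup j''\theta.$$

I first define a site at $\kappa$ in $M$. Let $w\in\mathbb B$ be the Boolean value of the following assertion: the set of $A\in\mathcal R_\kappa$ with $e_A$ in the generic filter is a possibly improper filter, contains the tails, and is closed under meets of countable sequences from $M$. Put $f(A)=e_A\vee\neg w$. Then $x^*=(\kappa,\mathbb B,f)$ is a site in $M_{j(\kappa)}$. Note that $j(A){\restriction}x^*=A$ for every $A\in\mathcal R_\kappa$.

Let $\dot z$ be the $j(\mathbb P)$-name for the set of $\xi\in J$ such that some condition in the generic filter has an entry $(x^*,r,C)$ with $r\leq e_\xi$. It is forced that $\dot z\in j(Z)$. If a condition with an entry $(x^*,r,C)$ forces $\xi\in\dot z$, then $r\leq e_\xi$, since otherwise we could strengthen $r$ to $r\wedge\neg e_\xi$.

For each name $\dot F$, let $\tau$ name $j(\dot F)(\dot z)$. Its value lies in $J\cup\eta$. Consider the tuples $(s,r,C,\xi)$ such that
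$$\big(s^\frown(x^*,r,C),A'\big)\Vdash\tau=\check\xi$$
for some $A'$. There are fewer than $j(\kappa)$ of them in $M$, so a single reflective $A_\tau\in j(\mathcal F)$ works for all. Let $u_\tau(s,C,\xi)$ be the join of the $r$ that occur with $s$, $C$ and $\xi$. If this join is nonzero, then it can itself serve as $r$, because every nonzero element below it is compatible with one of its terms.

For $p=(s_0,A_0)\in\mathbb P$, let $W_p\in M$ be the set of pairs $(s,C)$ that satisfy the three clauses defining $(s,C)\leq p$, where $s\in V_\kappa$ is a stem and $C\in\mathcal R_\kappa$ is reflective but need not be in $\mathcal F$. Apply Lemma 5 in $M$ to the conditions $(s_0{}^\frown(x^*,r,A_0),1)$, for all nonzero $r\leq f(A_0)$. This gives
$$f(A_0)\leq\bigvee\{u_\tau(s,C,\xi)\mid(s,C)\in W_p,\ \xi\in J\cup\eta\}.\tag{$***$}$$

Now choose an ultrafilter $H\in V$ on $\mathbb B$, with label $b$, that respects the following families:

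- **(a)** the elements asserting particular failures of the assertion defining $w$, whose join is $\neg w$;
- **(b)** $\{\neg j(A_s)(x^*)\mid s\in V_\kappa\}$, for each sequence $\langle A_s\mid s\in V_\kappa\rangle$ of regions;
- **(c)** $\{j(\Gamma)(x^*,C)\mid C\in\mathcal R_\kappa\}$, for each $\Gamma$ as in (M3);
- **(d)** the families in $(***)$, for each $\tau$ and $p$.

There are at most $\Lambda$ families here. Each lies in $M$ and has size at most $\mu$ there, and none depends on $H$.

The filter $\mathcal F$ exhibits none of the failures in (a), so $w\in H$. Thus $f(A)\in H$ exactly when $A\in\mathcal F$. Define
$$\nu=\{A\in\mathcal R_\kappa\mid j(A)(x^*)\in H\}.$$
This is a measure over $\mathcal F$. Property (M1) follows from (b), property (M2) from the equivalence just noted, and property (M3) from (c) and the same equivalence. By $(**)$, we conclude that $\mathcal F\subseteq\nu$. In particular, $\mathcal F$ is proper.

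Let $G\subseteq\mathbb P$ be $V$-generic. In $V[G]$, let $G^*$ be the set of conditions in $j(\mathbb P)$ of the form
$$\big(s^\frown(x^*,r,A),A'\big),\qquad\text{where }(s,A)\in G\text{ and }r\in H.$$
The set $G^*$ is directed, since $G$, $H$ and $j(\mathcal F)$ are filters. For each $p=(s,A)\in G$, it contains a condition below $j(p)=(s,j(A))$. Namely, take $r=f(A)\wedge j(A)(x^*)$ and $A'=j(A)$. This $r$ is in $H$ because $A\in\mathcal F\subseteq\nu$.

Moreover, each $\tau$ is decided by a member of $G^*$. Given any $p=(s_0,A_0)\in\mathbb P$, we have $f(A_0)\in H$. By (d), there are $(s,C)\in W_p$ and $\xi$ with $u_\tau(s,C,\xi)\in H$. This element is below $f(C)$, so $C\in\mathcal F$, and $(s,C)$ is a genuine condition below $p$. Such conditions therefore form a dense set, and this set lies in $V$ because $H$ does. If $(s,C)$ is one that belongs to $G$, then
$$\big(s^\frown(x^*,u_\tau(s,C,\xi),C),A_\tau\big)$$
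is in $G^*$ and forces $\tau=\check\xi$.

Finally, define in $V[G]$
$$\mathcal U=\{\dot X_G\subseteq Z\mid\text{some }q\in G^*\text{ forces }\dot z\in j(\dot X)\}.$$
Since $G^*$ is directed and contains extensions of all the conditions in $j''G$, membership does not depend on the choice of name, and $\mathcal U$ is a proper filter. It is fine, because $e_{j(\alpha)}\in H$ for every $\alpha<\theta$.

Every relevant function $F$ is constant on a set in $\mathcal U$. Indeed, some $q\in G^*$, with entry $(x^*,r,C)$, forces $j(\dot F)(\dot z)=\check\xi$ for some $\xi$. If $\xi<\eta$, then $\xi=j(\xi)$. Otherwise $q$ forces $\xi\in\dot z$, so $r\leq e_\xi$. Then $e_\xi\in H$, and hence $\xi\in j''\theta$. In either case $\xi=j(\alpha)$ for some $\alpha$, and $\{x\mid F(x)=\alpha\}\in\mathcal U$.

Consequently $\mathcal U$ is a normal fine ultrafilter that is closed under intersections of any length less than $\kappa$. The cardinal $\kappa$ remains regular. Otherwise $\mathcal U$ would be closed under intersections of length $\kappa$, and fineness would give a member of $Z$ that includes $\kappa$. So $Z=P_\kappa\theta$, and $\mathcal U$ witnesses that $\kappa$ is $\theta$-supercompact in $V[G]$. The forcing $\mathbb P$ did not depend on $\theta$. ∎

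Lemmas 2 and 6 prove the Main Theorem, the forcing being $\mathbb Q*\dot{\mathbb P}$. Let me now draw some consequences.

**Corollary 7.** *The following are equiconsistent over ZFC.*

1. *There is a supercompact cardinal.*
2. *There is a strongly compact cardinal $\kappa$ such that every $P_\kappa\lambda$, for $\lambda\geq\kappa$, carries a normal fine ideal with a quotient algebra of size less than $\kappa$.*

**Proof:** A supercompact cardinal satisfies 2, using the ideals dual to its normal measures. The converse is the Main Theorem. ∎

Thus a purely generic form of supercompactness has the full consistency strength of the real one, once a strongly compact cardinal lies above it.

**Corollary 8.** *Suppose that a single forcing $\mathbb Q$ adds, for every $\lambda\geq\delta$, a normal fine $V$-ultrafilter on $(P_\delta\lambda)^V$. Then each strongly compact cardinal above $\delta$ and $|\mathbb Q|$ is supercompact in some forcing extension.*

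**Proof:** If $\kappa$ is such a cardinal, then $P_\delta\lambda\subseteq P_\kappa\lambda$, and the sets forced out of these ultrafilters form the required ideals. ∎

The Key Lemma uses no ideals, and it has a consequence of its own. Woodin's full stationary tower $\mathbb P_{<\delta}$ is *presaturated* if, given fewer than $\delta$ maximal antichains, densely many conditions are compatible with fewer than $\delta$ members of each. Woodin proved this when $\delta$ is a Woodin cardinal (see [Lar04]). Fuchs [Fuc10] showed that the countable tower at an indestructibly weakly compact cardinal behaves in much the same way.

**Corollary 9.** *If $\kappa$ is strongly compact, then $\mathbb P_{<\delta}$ is presaturated for $\delta=\kappa$ and for a set of $\delta<\kappa$ that belongs to every normal measure on $\kappa$. It is consistent, relative to a strongly compact cardinal, that there are no measurable cardinals and yet $\mathbb P_{<\delta}$ is presaturated for a proper class of inaccessible $\delta$.*

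**Proof:** With empty labels, $\mathbb T(\kappa,0)$ is a dense part of $\mathbb P_{<\kappa}$. Fix a condition $p$ and maximal antichains $E_\alpha$ for $\alpha<\eta$, where $\eta<\kappa$. Let $D_\alpha$ be the set of conditions below a member of $E_\alpha$. By lifting and the Key Lemma, for every $F:V_\kappa^{<\omega}\to V_\kappa$ there is $Y\in V_\kappa$ that is closed under $F$, meets $p$, and meets a member of $D_\alpha\cap Y$ for each $\alpha\in Y\cap\eta$.

This is a $\Pi^1_1$ statement about $V_\kappa$, so it reflects to an inaccessible $\gamma<\kappa$ above $p$ and $\eta$. The sets $Y\in V_\gamma$ with these properties then form a condition $q\leq p$. By pressing down, every extension of $q$ is compatible with a member of $D_\alpha\cap V_\gamma$. So at most $|V_\gamma|$ members of $E_\alpha$ are compatible with $q$.

The presaturation of $\mathbb P_{<\kappa}$ is itself a $\Pi^1_1$ statement about $V_\kappa$, and so it reflects to a set in every normal measure. For the last assertion, take $V_\kappa$ in Magidor's model [Mag76], where the least measurable cardinal $\kappa$ is strongly compact. ∎

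I close with an observation that locates the Main Theorem relative to the Gap Forcing Theorem.

**Observation 10.** *If there is a measurable limit of supercompact cardinals, then some cardinal $\kappa$ satisfies the hypothesis of the Main Theorem but is not supercompact in $V$ or in any extension by forcing with a gap below $\kappa$.*

**Proof:** Let $\kappa$ be the least measurable limit of supercompact cardinals. By [Men74], it is strongly compact and not supercompact. The normal measures of any smaller supercompact cardinal supply the ideals. By [Ham01], forcing with a gap below $\kappa$ cannot make it supercompact. ∎

What remains of the equiconsistency problem is to obtain absorption without the ideals. By Lemma 6, a positive answer to the following question would settle it.

**Question.** *If $\kappa$ is strongly compact, is there a forcing extension in which $\kappa$ absorbs every $\Lambda\geq2^\kappa$?*
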